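\documentclass[final,5p,times,twocolumn,numbers,sort&compress]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\GeV}{\mathrm{GeV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sig}{\sigma_{\rm ref}}
\newcommand{\Eth}{E_{1,\rm th}}
\newcommand{\Dbar}{\overline D}
\newcommand{\Acc}{\mathcal A}
\newcommand{\AF}{\langle A^2F^2\rangle}

\begin{document}
\begin{frontmatter}
\title{Endothermic Dark Matter at LZ without a Tuned Parent Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The 248 keV recoil candidate of LUX-ZEPLIN can arise from a decay
$X\to\chi_1\chi_1$ followed by near-threshold upscattering
$\chi_1\to\chi_2$ on xenon. So far this has required the parent mass to be
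adjusted to the xenon threshold to one part in $10^3$. We remove this
adjustment. If $m_X=2m_2$, the injection energy lies below every nuclear
threshold, but a Doppler velocity of 309 km/s closes the gap on xenon for
any daughter mass. We construct a pseudo-Goldstone sector in which integer
charges fix this ratio. Its one-loop correction moves the spectrum towards
threshold and is harmless even for a Planck-scale cutoff. We derive the line
shape and the lifetime normalization in closed form, and bound the effect of
the Galactic anisotropy between 0.77 and 1. At the previously studied masses,
the symmetric point gives a narrower line and requires a lifetime shorter by
a factor of 13. A benchmark with a 1 GeV parent, for which production in kaon
decays is closed, gives one event for $\tau_X\simeq(3\text{--}4)\times10^{19}$~s.
The normalization remains sensitive to the nuclear response, and elastic
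scattering still places a condition on the mediator tadpole.
\end{abstract}
\begin{keyword}
Dark matter \sep Direct detection \sep Endothermic scattering \sep
Pseudo-Goldstone bosons
\end{keyword}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
The extended-window search of LUX-ZEPLIN (LZ) contains one nuclear-recoil
candidate in 2.84 tonne-years, at
$E_R=248\pm23\,(\mathrm{stat})\pm23\,(\mathrm{sys})\,\keV$, with a global
significance of $2.6\sigma$~\cite{LZ}. No excess accompanies it at lower
energy. The event may be a background. If it is due to dark matter (DM), the
mechanism must avoid the low recoil energies at which coherent scattering is
strongest.

Endothermic scattering of halo DM~\cite{TSW,DiMauro} does so by using the
fastest halo particles~\cite{OHare}. Exothermic scattering needs a population
of excited states~\cite{deLima,BaerBarger,JKPexo}. Boosted DM~\cite{Agashe}
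can scatter elastically through momentum-dependent
operators~\cite{Kannike,Rouzbehi}, which reduce the low-energy rate without
forbidding it. Inelastic boosted DM~\cite{KPS,Giudice} forbids it
kinematically. Alhazmi et al.~\cite{Alhazmi} obtained a xenon line from a
monochromatic flux placed just above threshold. Brdar and
Chattopadhyay~\cite{Brdar} generated such a flux from atmospheric neutrinos,
with a resonance placed between the xenon and oxygen thresholds.

The closest work is that of Jho, Kim and Park~\cite{JKP}, who studied
\begin{equation}
 X\to\chi_1\chi_1,\qquad \chi_1A\to\chi_2A,\qquad m_2>m_1 .
 \label{eq:chain}
\end{equation}
They included the Doppler broadening of the daughters and normalized the
parent lifetime numerically at benchmark masses. Their parent mass is matched
to twice the xenon threshold energy with $\delta m_X/m_X\lesssim10^{-3}$.
They note that this alignment is common to near-threshold interpretations and
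leave its origin open. The difficulty is that the threshold contains the
mass of the target nucleus, which no dark-sector symmetry can know.

We show that the nuclear mass need not enter the dark spectrum. The relation
\begin{equation}
 m_X=2m_2
 \label{eq:relation}
\end{equation}
is sufficient, because ordinary halo motion supplies the remaining energy.
We give a sector that enforces Eq.~\eqref{eq:relation}, compute the
correction to it, and derive the recoil line and lifetime analytically. The
flux, halo model and nucleon-level interaction are those of Ref.~\cite{JKP},
so the results can be compared directly. Mass ratios of two have been
obtained for resonant annihilation from Kaluza--Klein
levels~\cite{Kakizaki,Abdughani} and from non-Abelian symmetry
breaking~\cite{Chiang,Bai,NOY}. To our knowledge they have not been used to
place a decay line at a nuclear threshold.

\section{The decay source and its mass relation}
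\label{sec:source}
Let $\Phi_a$ and $\Phi_b$ be complex singlets with a $U(1)_a\times U(1)_b$
symmetry and an exchange symmetry $\Phi_a\leftrightarrow\Phi_b$. We break the
phase symmetries weakly, by an operator of charge $(3,1)$ and its image under
the exchange:
\begin{align}
 V={}&-\mu^2S+\lambda_1S^2+\lambda_2\big(|\Phi_a|^2-|\Phi_b|^2\big)^2
 -\kappa\,(W+W^\dagger),\nonumber\\
 S={}&|\Phi_a|^2+|\Phi_b|^2,\qquad W=\Phi_a^3\Phi_b+\Phi_a\Phi_b^3 .
 \label{eq:V}
\end{align}
Quartic links of this type are familiar from clockwork
models~\cite{ChoiIm,KaplanRattazzi}. An exchange symmetry stabilizes
pseudo-Goldstone DM in Ref.~\cite{Abe}, and two pseudo-Goldstone species with
independent masses are considered for boosted DM in Ref.~\cite{Sheikh}.

A common rephasing makes $\kappa$ positive. Take $\mu^2>0$,
$\lambda_1>\kappa$ and $\lambda_2>0$. Since
$\mathrm{Re}\,W\le|\Phi_a||\Phi_b|S\le S^2/2$, the potential obeys
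$V\ge-\mu^2S+(\lambda_1-\kappa)S^2$. A global minimum is therefore
$\Phi_a=\Phi_b=f/\sqrt2$, with $f^2=\mu^2/[2(\lambda_1-\kappa)]$. The
potential is even in the phases, so they do not mix with the radial modes.
In terms of canonical fields,
\begin{align}
 \Phi_{a,b}&=\frac{f}{\sqrt2}\exp\!\left[\frac{i(X\pm\chi_2)}{\sqrt2f}\right],
 \nonumber\\
 V&\supset-\kappa f^4\cos\frac{2\sqrt2X}{f}\cos\frac{\sqrt2\chi_2}{f}.
 \label{eq:cosines}
\end{align}
The masses are
\begin{equation}
 m_X^2=8\kappa f^2,\qquad m_2^2=2\kappa f^2 .
 \label{eq:masses}
\end{equation}
Equation~\eqref{eq:relation} thus holds at tree level throughout this range of
$\mu$, $\lambda_1$, $\lambda_2$ and $\kappa$. We use $f=1$ TeV, for which
$m_2=500$ MeV corresponds to $\kappa=1.25\times10^{-7}$.

The daughter $\chi_1$ and the mediator $\phi$ are real scalars, coupled by
\begin{align}
 \mathcal L\supset{}&-\frac{\sqrt2g_{12}}{f}\,\phi\chi_1\,
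 \mathrm{Im}(\Phi_a\Phi_b^\dagger)
 -\frac{g_X}{2\sqrt2f^3}\,\chi_1^2\,\mathrm{Im}W-g_u\phi\bar uu\nonumber\\
 ={}&-g_{12}\phi\chi_1\chi_2-\frac{g_X}{2}X\chi_1^2-g_u\phi\bar uu+\dots
 \label{eq:portal}
\end{align}
The last term is the up-quark portal of Ref.~\cite{Batell}. Both $\chi_1$ and
$\chi_2$ are odd under the exchange, which makes $\chi_1$ stable. The
transformation $\Phi_a\leftrightarrow\Phi_b^\dagger$ reverses $X$ and leaves
$\chi_2$ fixed. It is broken only by $g_X$, so a long parent lifetime is
technically natural. A further parity, $(\phi,\chi_1)\to-(\phi,\chi_1)$, is
broken only by $g_u$.

The recoil rate will depend on the detuning
\begin{equation}
 \Delta\equiv m_X/2-m_2
 \label{eq:Deltadef}
\end{equation}
on a scale of about 100 keV. We must therefore control all corrections to
Eq.~\eqref{eq:masses} at that level.

\textit{Other operators.} Insertions of $\kappa$ generate the charges
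$n_1(3,1)+n_2(1,3)$, which are the pairs $(p,r)$ with $p+5r\equiv0$ modulo 8.
The nonzero solutions with $|p|+|r|\le4$ are $\pm(3,1)$, $\pm(1,3)$ and
$\pm(2,-2)$. The only renormalizable phase-dependent term absent from
Eq.~\eqref{eq:V} is thus $-\kappa'[(\Phi_a\Phi_b^\dagger)^2+\mathrm{h.c.}]$.
It gives $\delta m_2^2=4\kappa'f^2$, or $\delta m_2/m_2=\kappa'/\kappa$. It
needs two insertions, so $\kappa'=O(\kappa^2)$ and
$\delta m_2=O(\kappa m_2)\sim0.1$ keV.

A gauge symmetry can impose this counting, by the Froggatt--Nielsen
mechanism~\cite{FN} as applied to axions in Refs.~\cite{BarrSeckel,Fukuda}.
Gauge $U(1)_a\times U(1)_b$ and break it at a scale $\Lambda\gg f$ with two
scalars $\sigma_{1,2}$ of charges $-(3,1)$ and $-(1,3)$, in an
exchange-symmetric vacuum. Then $W$ arises at dimension five, with
$\kappa\sim\Lambda/M_*$ for a cutoff $M_*$. The $(2,-2)$ term first arises at
dimension six, from $\sigma_1\sigma_2^\dagger(\Phi_a\Phi_b^\dagger)^2/M_*^2$.
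A $Z_8$ subgroup survives below $\Lambda$, and Eq.~\eqref{eq:portal} respects
it if $\chi_1$ changes sign under its generator.

\textit{Loops.} The renormalizable interactions that preserve both phase
symmetries depend only on $|\Phi_a|^2$ and $|\Phi_b|^2$. They are invariant
under $\Phi_b\to\Phi_b^\dagger$, which interchanges $X$ and $\chi_2$. They
therefore renormalize the two kinetic terms equally and cannot change the
mass ratio. Derivative operators generated at $\Lambda$ change it by
$O(f^2/\Lambda^2)$, which is negligible for $\Lambda\gtrsim10^7$ GeV.

The leading correction comes from $g_{12}$, which does not involve $X$. In a
$\chi_2$ background the $(\phi,\chi_1)$ mass-squared matrix $\mathcal M^2$ has
the off-diagonal entry $g_{12}\chi_2$. Its trace is independent of $\chi_2$,
so $m_2^2$ has no one-loop quadratic divergence. The logarithmic part of the
effective potential~\cite{CW} is
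\begin{equation}
 \delta V=-\frac{L}{64\pi^2}\,\mathrm{Tr}\,\mathcal M^4
 \supset-\frac{g_{12}^2L}{32\pi^2}\chi_2^2,
 \qquad L=\ln\frac{\Lambda^2}{m_\phi^2}.
\end{equation}
Hence, up to the $O(\kappa m_2)$ terms and an $O(1)$ shift of $L$,
\begin{equation}
 \Delta=\frac{g_{12}^2L}{32\pi^2m_2}
 =0.63\,\keV\times L\left(\frac{g_{12}}{10\,\MeV}\right)^{2}
 \frac{500\,\MeV}{m_2}.
 \label{eq:Delta}
\end{equation}
For these reference values and $m_\phi=0.9$ GeV, $\Delta$ is 29 keV at
$\Lambda=10^{10}$ GeV and 56 keV at the Planck mass. It is positive, and it
decreases with $g_{12}$. Keeping it small requires an upper bound on a
coupling and no cancellation.

The daughters leave the Galaxy. If $X$ makes up a fraction $f_X$ of the DM,
their flux is
\begin{equation}
 \Phi_G=\frac{2f_X\Dbar}{m_X\tau_X},
 \label{eq:flux}
\end{equation}
where $\Dbar$ is the sky average of the DM column density $D(\hat n)$. We take
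$\Dbar=1.61\times10^{22}\,\GeV\,\mathrm{cm}^{-2}$ from Ref.~\cite{JKP}. It
corresponds to an NFW halo~\cite{NFW} with $r_s=20$ kpc, $R_\odot=8.2$ kpc,
$R_{\rm vir}=200$ kpc and local density $0.3\,\GeV\,\mathrm{cm}^{-3}$.

\section{Threshold kinematics and line shape}
\label{sec:kin}
Define $q=(m_2^2-m_1^2)^{1/2}$. On a nucleus of mass $M_A$, the threshold
energy and the recoil at threshold are~\cite{Alhazmi,JKP}
\begin{equation}
 \Eth=m_2+\frac{q^2}{2M_A},\qquad E_A=\frac{q^2}{2(M_A+m_2)} .
 \label{eq:threshold}
\end{equation}
A daughter is emitted with energy $m_2+\Delta$. At $\Delta=0$ its momentum is
exactly $q$, whatever the value of $m_1$. Let $\mathbf u$ be the parent
velocity, $\mathbf v_E$ the observer velocity and $\hat n$ the direction to
the source. To first order in the velocities and in $\Delta$, with $c=1$,
\begin{equation}
 E_1=m_2+\Delta+qw,\qquad w=\hat n\cdot(\mathbf v_E-\mathbf u).
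\end{equation}
Subtracting the threshold gives
\begin{equation}
 E_1-\Eth=q\,(w-w_A),\qquad w_A=\frac{q}{2M_A}-\frac{\Delta}{q}.
 \label{eq:wA}
\end{equation}

Equation~\eqref{eq:wA} explains why a dark-sector relation is enough. At
$\Delta=0$ the energy deficit is just the recoil energy. The velocity needed
to cover it, $w_A\simeq(E_A/2M_A)^{1/2}$, depends only on that energy and on
the nucleus. It equals the minimum speed of an infinitely heavy halo particle
producing the same recoil elastically. For $q=252$ MeV and $M_A=122.3$ GeV it
is 309 km/s, a typical halo speed in the laboratory frame.

We use a Maxwellian parent distribution with $v_0=220$ km/s, cut at
$v_{\rm esc}=544$ km/s and independent of radius. The observer speed is
$v_E=232$ km/s, perpendicular to the Galactic-centre direction. Then
$w\le776$ km/s, and the xenon channel is open for any $E_A$ below 1.6 MeV.
The daughter mass is fitted to the position of the line. Changing it moves
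the line but does not destroy the alignment.

Let $y=w-w_A>0$. For $m_2\ll M_A$ the outgoing momentum obeys
$p_2^2=2m_2qy$, and the incoming one obeys $p_1^2\simeq q^2+p_2^2$. The
momentum transfer $Q=(2M_AE_R)^{1/2}$ runs from $p_1-p_2$ to $p_1+p_2$, so
\begin{equation}
 E_R^\pm\simeq E_A\left[1\pm\sqrt{\frac{8m_2y}{q}}+\frac{4m_2y}{q}\right].
 \label{eq:endpoints}
\end{equation}
Since $y\lesssim2\times10^{-3}$, the interval is narrow for $m_2\lesssim1$ GeV.
At leading order a recoil $E_R$ is accessible when
\begin{equation}
 w>w_{\min}(E_R)=w_A+\frac{q}{8m_2}\left(\frac{E_R}{E_A}-1\right)^2 .
 \label{eq:wmin}
\end{equation}
The kinematic line shape is therefore $P[w_{\min}(E_R)]$, where $P(a)$ is the
fraction of the flux with $w>a$. The second-order Doppler shift is at most of
order 1 keV for our masses. It and the omitted $m_2/M_A$ terms affect the rate
at the per-cent level.

For an isotropic sky and fixed $v=|\mathbf v_E-\mathbf u|$, the variable $w$
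is uniform on $[-v,v]$. For $a\ge0$ and $w_A\ge0$ this gives
\begin{align}
 P_{\rm iso}(a)&=\left\langle\frac{(v-a)_+}{2v}\right\rangle,\nonumber\\
 h_k\equiv\big\langle(w-w_A)_+^k\big\rangle_{\rm iso}
 &=\left\langle\frac{(v-w_A)_+^{k+1}}{2(k+1)v}\right\rangle,
 \label{eq:moments}
\end{align}
where $x_+=\max(x,0)$. These averages are evaluated in \ref{app:integrals}.
At $w_A=309$ km/s, $h_{1/2}$ is 0.090 of its value at $w_A=0$.

\textit{Galactic anisotropy.} The true sky is brighter towards the Galactic
centre. For any spherical halo whose density decreases with radius, and any
isotropic, radius-independent parent velocity distribution,
\begin{equation}
 \frac{D_\perp}{\Dbar}\,P_{\rm iso}(a)\le P(a)\le P_{\rm iso}(a)
 \qquad(a\ge0),
 \label{eq:bound}
\end{equation}
where $D_\perp$ is the column density at $90^\circ$ from the centre.

To prove this, let $\mathcal G$ be the probability density of one Cartesian
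component of $\mathbf u$. It is a mixture of centred uniform densities, so it
is even and non-increasing in the modulus of its argument. Let $U(x)$ be the
probability that $x-\hat n\cdot\mathbf u>a$. Its even part $U_e$ satisfies
\begin{equation}
 2U_e'(x)=\mathcal G(a-x)-\mathcal G(a+x)\ge0\qquad(a,x\ge0).
\end{equation}
Let $\psi$ be the angle from the Galactic centre and
$\xi=\hat n\cdot\mathbf v_E/v_E$. The reflection $\psi\to\pi-\psi$ preserves
$\xi$. We may thus replace $D(\psi)$ by $[D(\psi)+D(\pi-\psi)]/2$. This is
half the full column at impact parameter $R_\odot\sin\psi$, and so it
decreases with $\sin\psi$.

With $\alpha$ the azimuth about $\mathbf v_E$, we have
$\sin^2\psi=1-(1-\xi^2)\cos^2\alpha$. The azimuthal average $d(\xi)$ of the
symmetrized column is therefore even and non-increasing in $|\xi|$. Its mean
is $\Dbar$ and its minimum is $d(1)=D_\perp$. Finally,
\begin{equation}
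 P=\int_0^1\dd\xi\,\frac{d(\xi)}{\Dbar}\,U_e(v_E\xi),\qquad
 P_{\rm iso}=\int_0^1\dd\xi\,U_e(v_E\xi).
\end{equation}
The lower bound follows from $d\ge D_\perp$. The upper bound is Chebyshev's
integral inequality for a decreasing and an increasing function. For our halo
$D_\perp/\Dbar=0.77$. Since $w_{\min}\ge w_A\ge0$, Eq.~\eqref{eq:bound} holds
at every recoil energy.

\section{Recoil rate and lifetime normalization}
\label{sec:rate}
Mediator exchange gives $-C_N\chi_1\chi_2\bar NN$, with
$C_N=g_{12}g_N/(m_\phi^2+q^2)$ across the line. Here $g_N$ is the
$\phi$--nucleon coupling averaged over the nucleus. The coherent amplitude is
$2M_AAC_NF(Q)$, with $F$ the Helm form factor~\cite{LewinSmith}. Between the
endpoints,
\begin{equation}
 \frac{\dd\sigma_A}{\dd E_R}
 =\frac{(2M_AAC_NF)^2}{32\pi M_Ap_1^2}
 \simeq\frac{C_N^2M_AA^2F^2}{8\pi q^2}.
 \label{eq:dsigma}
\end{equation}
The recoil spectrum is this expression times $\Phi_GP[w_{\min}(E_R)]$. By
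Eq.~\eqref{eq:endpoints}, the mean length of the recoil interval is
$2E_A(8m_2/q)^{1/2}h_{1/2}$. The cross section averaged over an isotropic flux
is then
\begin{equation}
 \bar\sigma=\frac{C_N^2}{4\pi}\,\AF\sqrt{\frac{2m_2}{q}}\;h_{1/2}.
 \label{eq:sigmabar}
\end{equation}
The nuclear factor is averaged over the kinematic line. At fixed $y$ the
variance of $Q$ is $p_2^2/3$ and the rate is proportional to $y^{1/2}$. The
line therefore has
\begin{equation}
 \sigma_Q^2=\frac23\,m_2q\,\frac{h_{3/2}}{h_{1/2}},\qquad
 \sigma_R=\frac{2E_A\sigma_Q}{q},
 \label{eq:width}
\end{equation}
where $\sigma_R$ is the rms recoil width before form-factor weighting.

The LZ exposure is $\mathcal EN_T=4.11\times10^{35}$ nucleus-seconds.
Requiring one event gives
\begin{equation}
 \tau_X=\Acc\,\mathcal EN_T\,\frac{f_X\Dbar}{m_X}\,
 \frac{C_N^2}{2\pi}\,\AF\sqrt{\frac{2m_2}{q}}\;h_{1/2}(w_A).
 \label{eq:master}
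\end{equation}
The acceptance $\Acc$ contains the detector efficiency and the anisotropy. If
$\bar\varepsilon$ is the efficiency averaged over the isotropic spectrum,
Eq.~\eqref{eq:bound} gives $0.77\,\bar\varepsilon\le\Acc\le\bar\varepsilon$.
Equation~\eqref{eq:master} is our main normalization result. In it $w_A$ is
predicted by Eqs.~\eqref{eq:Delta} and \eqref{eq:wA}, and $m_X$ is no longer
a free parameter.

\begin{table}[t]
\centering\small\setlength{\tabcolsep}{4pt}
\begin{tabular}{lrrr}
\toprule
 & Tuned & \multicolumn{2}{c}{$m_X=2m_2$}\\
Quantity & T & L & H\\
\midrule
$m_1$ [MeV] & 10 & 10 & 431.85\\
$m_2$ [MeV] & 252.64 & 252.64 & 500\\
$m_X$ [MeV] & 505.80 & 505.28 & 1000\\
$E_A$ [keV] & 260 & 260 & 259\\
$w_A$ [km/s] & 0 & 309 & 309\\
$\sigma_Q$ [MeV] & 5.5 & 4.0 & 5.6\\
$\sigma_R$ [keV] & 11.3 & 8.2 & 11.5\\
Lowest recoil, $^{136}$Xe [keV] & 217 & 224 & 213\\
\midrule
$10^3\,h_{1/2}$ & 10.8 & 0.970 & 0.975\\
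$\AF$ & 1.26 & 1.08 & 1.44\\
$10^4\,\bar\sigma/C_N^2$ & 15.4 & 1.18 & 2.23\\
$\tau_X/\Acc$ [$10^{19}$ s] & 63 & 4.8 & 4.6\\
\bottomrule
\end{tabular}
\caption{Line parameters and normalization for a reference nucleus with
$A=131.3$ and $M_A=122.3$ GeV. Point T has the masses of Ref.~\cite{JKP}.
Points L and H have $\Delta=0$. The last row uses $f_X=1$ and
$C_N=2\times10^{-4}\,\GeV^{-1}$. All entries follow from the formulae in the
text and \ref{app:integrals}.}
\label{tab:bench}
\end{table}

Table~\ref{tab:bench} lists three points. Point T provides a check.
Reference~\cite{JKP} uses $\sig=C_N^2\mu_n^2/(4\pi m_1^2)$, with $\mu_n$ the
$\chi_1$--nucleon reduced mass, and finds $\tau_X=4.37\times10^{20}$ s at
$\sig=10^{-36}\,\mathrm{cm^2}$ for one event in 225--271 keV.
Equation~\eqref{eq:master} gives $5.2\times10^{20}\Acc$ s. The two agree for
$\Acc\simeq0.85$. This is a reasonable value, as the LZ efficiency falls from
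96\% at 250 keV to 50\% at 270 keV~\cite{LZ}.

Point L keeps the same $m_1$ and $m_2$ and imposes Eq.~\eqref{eq:relation}:
\begin{equation}
 \tau_X\simeq4.0\times10^{19}\,\mathrm{s}\;\Acc f_X
 \left(\frac{\sig}{10^{-36}\,\mathrm{cm^2}}\right).
 \label{eq:normL}
\end{equation}
Removing the tuning costs a factor of 13 in $\tau_X/\Acc$, or 3.6 in coupling.
The line becomes narrower, and there are no recoils below 224 keV.

Point H uses the freedom in $m_1$ to raise both masses. Its line has nearly
the same centre and width as that of point T, and
\begin{equation}
 \tau_X\simeq4.6\times10^{19}\,\mathrm{s}\;\Acc f_X
 \left(\frac{C_N}{2\times10^{-4}\,\GeV^{-1}}\right)^2 .
 \label{eq:normH}
\end{equation}
Taking $\bar\varepsilon\simeq0.85$ from point T as an estimate gives
$\Acc\simeq0.65$--$0.85$ and $\tau_X\simeq(3\text{--}4)\times10^{19}$ s.

The scalar matrix elements of Ref.~\cite{Hoferichter}, with $m_u=2.16$ MeV,
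give $g_N\simeq8.6\,g_u$ in xenon. The reference coupling in
Eq.~\eqref{eq:normH} is then realized by
\begin{equation}
 m_\phi=0.9\,\GeV,\quad g_{12}=10\,\MeV,\quad g_u=2\times10^{-3}.
 \label{eq:couplings}
\end{equation}
The width $\Gamma_X=g_X^2q/(32\pi m_Xm_2)$ requires
$g_X\simeq2\times10^{-21}$ GeV.

The loop correction helps. Near $\Delta=0$, Eq.~\eqref{eq:slopes} gives
\begin{equation}
 \frac{\dd\ln h_{1/2}}{\dd\Delta}=\frac{1}{74\,\keV}.
\end{equation}
For the couplings in Eq.~\eqref{eq:couplings}, a Planck-scale logarithm lowers
$w_A$ from 309 to 242 km/s and roughly doubles the rate. The injection energy
is then still 0.2 MeV below threshold. The line survives for every cutoff
between $10^7$ GeV and the Planck mass, and Eq.~\eqref{eq:normH}
underestimates the lifetime by at most a factor of about two.

The largest uncertainty is nuclear, since the line is close to a zero of $F$.
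Reference~\cite{JKP} finds that the flux needed at point T changes by a factor
of 0.3--5 when the Helm radius parameter is shifted by $\pm0.2$ fm. We expect
a similar sensitivity at point H. It has no effect on the mass relation or on
the recoil endpoints.

\section{Consistency conditions and further tests}
\label{sec:consistency}
We discuss point H with the couplings of Eq.~\eqref{eq:couplings}. Its lifetime
exceeds by a factor of at least six the limit $\tau\gtrsim5\times10^{18}$ s on
decays into dark radiation~\cite{Poulin}. Equation~\eqref{eq:portal} gives the
parent no tree-level coupling to nuclei, so it produces no competing
exothermic signal. The $X^2\chi_2^2$ vertex in Eq.~\eqref{eq:cosines} has
strength $16\kappa$. It gives
$\sigma v\simeq2\times10^{-31}\,\mathrm{cm^3s^{-1}}$ for $XX\to\chi_2\chi_2$,
a negligible source in the halo. As in Ref.~\cite{JKP}, the primordial
abundances are inputs. We do not supply a history that produces $X$ and leaves
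$\chi_1$ subdominant.

\textit{Laboratory production.} Both $m_1+m_2=932$ MeV and $m_\phi$ exceed
$m_{\eta'}-m_\pi=823$ MeV. The decays of $K$, $\eta$ and $\eta'$ to $\pi\phi$
or $\pi\chi_1\chi_2$ are therefore closed. These channels underlie the
meson-decay and proton beam-dump limits of Ref.~\cite{Batell}. At points T and
L, by contrast, $K\to\pi\chi_1\chi_2$ is open. The Boltzmann factor for pair
production in a 30 MeV supernova core is $3\times10^{-14}$ at point H, against
$2\times10^{-4}$ at the light points. These are our reasons for preferring H.
They do not replace a recast of other production modes.

\textit{Elastic leakage.} The parity $(\phi,\chi_1)\to-(\phi,\chi_1)$ forbids
$\phi\chi_1^2$ until $g_u$ is switched on. We take the independent quartic
$\phi^2\chi_1^2$ to be negligible; it is generated only at order
$(g_{12}/f)^2$. The leading effect is then an expectation value of $\phi$. It
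mixes the two states by $\vartheta=g_{12}\langle\phi\rangle/q^2$ and gives an
elastic amplitude $C_{11}\simeq2\vartheta C_N$.

The Helm form factor obeys $|F|\le|3j_1(QR_1)/(QR_1)|$, and hence
$\int F^2\dd Q^2\le9/(2R_1^2)$. Equations~\eqref{eq:dsigma} and
\eqref{eq:sigmabar} then bound the number of elastic events from the Galactic
flux, per signal event:
\begin{align}
 N_{11}&\lesssim\frac{9A^2\,(C_{11}/C_N)^2}
 {8\Acc\,(qR_1)^2\AF\sqrt{2m_2/q}\;h_{1/2}}\nonumber\\
 &\simeq\frac{1.2\times10^5}{\Acc}\left(\frac{C_{11}}{C_N}\right)^2 .
\end{align}
Thus $|\langle\phi\rangle|\lesssim2$ MeV is sufficient for $N_{11}<0.1$. The
quark condensate, $|\langle\bar uu\rangle|\simeq0.02\,\GeV^3$, induces only
0.05 MeV. The ultraviolet tadpole depends on the completion of the quark
coupling. For a completion at $M=1$ TeV, the rough estimate
$g_um_uM^2/(16\pi^2m_\phi^2)\sim30$ MeV is too large by an order of magnitude.
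We have therefore not removed the elastic requirement of Ref.~\cite{JKP}. We
have reduced it to a bound on this tadpole.

\textit{The excited state.} The splitting $m_2-m_1=68$ MeV is below the pion
mass, which leaves $\chi_2\to\chi_1\gamma\gamma$. The width in Eq.~(11) of
Ref.~\cite{JKPexo} gives a lifetime of about $20\,\mathrm{s}/r_\gamma^2$. Here
$r_\gamma$ is the $\phi$--photon coupling in units of a proton loop, estimated
there to be 5--20 for quark portals. With a speed $p_2/m_2\sim0.02$, the state
travels hundreds of kilometres or more. LZ sees a single recoil without any
added invisible channel. States produced in the Earth could decay inside large
neutrino detectors. That rate depends on the extreme velocity tail through
scattering on iron, and we have not evaluated it.

\textit{Other targets.} At $\Delta=0$, Eq.~\eqref{eq:wA} gives
$w_A\simeq(4.06\times10^4/A)$ km/s. This is 220 km/s for $^{184}$W, 564 km/s
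for $^{72}$Ge and 1015 km/s for $^{40}$Ar. Tungsten should show a line near
185 keV and germanium a suppressed one near 470 keV. Within the halo model,
coherent upscattering is closed for all $A\le46$, even with $\Delta=56$ keV
and the seasonal maximum of $v_E$. This covers argon, silicon, oxygen, carbon
and hydrogen.

\textit{Annual modulation.} Halo motion now supplies the recoil energy, so the
rate responds to the orbital velocity of the Earth. In the isotropic
approximation, Eq.~\eqref{eq:slopes} gives a variation of $\pm10\%$ for
$\delta v_E=\pm15$ km/s. The same calculation gives $\pm1.5\%$ at the tuned
point. A large sample could thus distinguish the two spectra. A precise
amplitude and phase would need the Galactic anisotropy.

\section{Conclusions}
\label{sec:conclusions}
A decay interpretation of the LZ candidate does not need a parent mass adjusted
to the xenon threshold. For $m_X=2m_2$ the missing energy equals the nuclear
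recoil energy, and a Doppler velocity of about 300 km/s provides it for any
daughter mass. Two pseudo-Goldstone bosons with symmetry-breaking charges
$(3,1)$ and $(1,3)$ have this mass ratio, and it is stable under radiative
corrections. Equation~\eqref{eq:master} gives the resulting lifetime in closed
form. It is consistent with the numerical result at the tuned point, and it
yields a cosmologically allowed lifetime at masses beyond the reach of
light-meson decays. The scenario predicts a narrow xenon line, no argon signal
and a modulation of order 10\%. The mediator tadpole, the cosmological
abundances and a detector-level fit with an improved nuclear response remain
open.

\appendix
\section{Halo integrals and nuclear average}
\label{app:integrals}
For $v<v_{\rm esc}+v_E$, the laboratory speed distribution is
\begin{equation}
 \frac{v\left[e^{-(v-v_E)^2/v_0^2}-e^{-\min(v+v_E,\,v_{\rm esc})^2/v_0^2}\right]}
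 {\sqrt\pi\,v_0v_E\,\mathcal N},
 \label{eq:speed}
\end{equation}
where $\mathcal N=\mathrm{erf}\,z_e-2z_ee^{-z_e^2}/\sqrt\pi=0.9934$ and
$z_e=v_{\rm esc}/v_0$. The second exponential is constant for
$v>v_{\rm esc}-v_E=312$ km/s. Treating it as constant down to 309 km/s makes a
negligible error. With $z=(w_A-v_E)/v_0$ and $T=z_e-z$,
Eq.~\eqref{eq:moments} becomes
\begin{align}
 h_k&=\frac{v_0^{k+1}\,\widetilde J_{k+1}(z)}{2(k+1)\sqrt\pi\,v_E\,\mathcal N},
 \nonumber\\
 \widetilde J_\nu(z)&=\int_0^T\dd t\,t^\nu\left[e^{-(t+z)^2}-e^{-z_e^2}\right].
 \label{eq:hk}
\end{align}
Without the escape cut, expanding $e^{-2zt}$ gives
\begin{equation}
 J_\nu(z)=\frac{e^{-z^2}}{2}\sum_{n\ge0}\frac{(-2z)^n}{n!}\,
 \Gamma\!\left(\frac{\nu+n+1}{2}\right).
 \label{eq:series}
\end{equation}
To obtain $\widetilde J_\nu$, subtract $e^{-z_e^2}T^{\nu+1}/(\nu+1)$ and the
Gaussian tail $t>T$. At point H, $z=0.349$ and $T=2.123$, and the terms are:
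\begin{center}\small
\begin{tabular}{ccccc}
\toprule
$\nu$ & $J_\nu$ & Constant & Tail & $\widetilde J_\nu$\\
\midrule
$1/2$ & 0.3386 & 0.0046 & 0.0006 & 0.3334\\
$3/2$ & 0.2078 & 0.0058 & 0.0015 & 0.2005\\
$5/2$ & 0.1813 & 0.0088 & 0.0034 & 0.1691\\
\bottomrule
\end{tabular}
\end{center}
Thus $h_{1/2}=9.75\times10^{-4}$ and $h_{3/2}/h_{1/2}=111$ km/s. The identity
$\widetilde J_\nu'=-\nu\widetilde J_{\nu-1}$ gives
\begin{align}
 -\frac{\partial\ln h_{1/2}}{\partial w_A}
 &=\frac{3\widetilde J_{1/2}}{2v_0\widetilde J_{3/2}}
 =0.0113\ (\mathrm{km/s})^{-1},\nonumber\\
 \frac{\partial\ln h_{1/2}}{\partial v_E}
 &=\frac{3\widetilde J_{1/2}}{2v_0\widetilde J_{3/2}}-\frac1{v_E}
 =0.0070\ (\mathrm{km/s})^{-1}.
 \label{eq:slopes}
\end{align}

At point T, $h_k=\langle v^k\rangle/[2(k+1)]$ and both branches of
Eq.~\eqref{eq:speed} contribute. One replaces $J_\nu(z)$ by
$J_\nu(-v_E/v_0)-J_\nu(v_E/v_0)$. This equals 2.247 for $\nu=3/2$ and 3.653
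for $\nu=5/2$, and the escape cut reduces these to 2.226 and 3.593. Hence
$h_{1/2}=1.08\times10^{-2}$ and $h_{3/2}/h_{1/2}=213$ km/s. Differentiating
the series gives
$\partial\ln h_{1/2}/\partial v_E\simeq0.0010\ (\mathrm{km/s})^{-1}$.

For the NFW profile with $x=R_\odot/r_s=0.41$ and
$\rho_s=0.2445\,\GeV\,\mathrm{cm}^{-3}$, the perpendicular column is
\begin{equation}
 D_\perp=\frac{\rho_sr_s}{1-x^2}
 \left[\frac{\mathrm{arccosh}(1/x)}{\sqrt{1-x^2}}-1\right].
\end{equation}
Removing the 0.5\% that lies beyond $R_{\rm vir}$ leaves
$1.24\times10^{22}\,\GeV\,\mathrm{cm}^{-2}=0.77\,\Dbar$.

The Helm form factor is $F=3j_1(QR_1)e^{-Q^2s^2/2}/(QR_1)$, with $s=0.9$ fm.
The parameters of Ref.~\cite{LewinSmith} give $R_1=5.841$ fm for $A=131.3$.
Equations~\eqref{eq:endpoints} and \eqref{eq:width} imply
$\langle Q^2\rangle=2M_AE_A+6\sigma_Q^2$. The mean momentum transfer is
therefore $\bar Q=(2M_AE_A)^{1/2}+5\sigma_Q^2/(2q)$, which is 252.48, 252.34
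and 251.80 MeV at points T, L and H. Expanding about it,
\begin{equation}
 \AF\simeq A^2\left[F^2+\sigma_Q^2\left(F'^2+FF''\right)\right]_{\bar Q}.
 \label{eq:Favg}
\end{equation}
At 251.80 MeV, $AF=-0.977$, $AF'=0.1167\,\MeV^{-1}$ and
$AF''=-2.1\times10^{-3}\,\MeV^{-2}$. These values give the entries of
Table~\ref{tab:bench}. At point H, the next terms of the expansion and the sum
over natural isotopes each change Eq.~\eqref{eq:Favg} by about 1\% or less.

\end{document}
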